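\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\fk}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Periodic solutions on Lie algebroids]
{Periodic solutions of Lagrange's equations on Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic solutions of prescribed energy on a prescribed closed symplectic leaf are studied for a convex Lagrangian on an arbitrary Lie algebroid with compact base. Every such leaf is shown to be a twisted cotangent bundle coupled to the product of a vector space and an elliptic coadjoint orbit. The Weinstein conjecture is deduced for the energy levels of all these systems. Periodic solutions are found on almost every level, except possibly when the coupled fibre is a nontrivial compact orbit. For the Euler--Poincar\'e equations on a real reductive Lie algebra there is no exception, and convexity is not needed.
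\end{abstract}

\maketitle

\section{Introduction}

Lie algebroids provide a common language for Lagrangian systems and their reductions~\cite{Weinstein}. Mart\'{\i}nez~\cite{Martinez} proved that Lagrange's equations on any Lie algebroid, integrable or not, come from a true variational principle. It is then natural to ask whether the global existence theorems of the calculus of variations hold in the same generality. The basic case is that of periodic motions. A solution keeps its energy and stays on a symplectic leaf of the dual bundle, so both should be prescribed.

Novikov~\cite{Novikov} raised this problem for the rigid body. There the isotropy algebra is abelian and the leaves are twisted cotangent bundles. For such leaves the work of Contreras~\cite{Contreras}, Merry~\cite{Merry} and Asselle and Benedetti~\cite{AB,Benedetti} gives a periodic solution on almost every energy level of a convex Lagrangian, and on every level of contact type. The horocycle flow shows that one cannot expect all levels (see~\cite{Ginzburg}). At the other extreme are the compact Lie algebras. Their leaves are flag manifolds, where periodic orbits are found with holomorphic spheres~\cite{HV,Lu,Caviedes}. Some other coadjoint orbits are covered because their symplectic type is known, for instance those of nilpotent groups and the holomorphic orbits of Hermitian groups~\cite{Deltour}.

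A general leaf is of none of these types. Its isotropy algebra is an arbitrary real Lie algebra, its structure group need not be compact, and the algebroid need not be integrable. The aim of this paper is to treat this general situation.

\subsubsection*{Statement of the results and plan of the paper}
Let $E$ be a Lie algebroid with compact base, $L$ a fibrewise convex and superlinear Lagrangian on $E$, and $N$ a closed symplectic leaf of $E^*$ of positive dimension. (The hypotheses used below are slightly weaker.)

After some preliminaries, we prove in section~\ref{normal} that $N$ is a twisted cotangent bundle $T^*B$ coupled to a fibre $F=\C^r\times O_\s$, where $O_\s$ is an elliptic orbit of a semisimple Lie algebra. The manifold $B$ may be larger than the base of $E$, but the Hamiltonian is still convex on its cotangent spaces. We call $F$ the core of the leaf. In section~\ref{compactification} we embed the compact parts of a finite cover of $N$ in closed symplectic manifolds. If $F$ is not a point, these manifolds are covered by holomorphic spheres.

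The main results are in section~\ref{periodic}.
\begin{itemize}
\item Every energy level of contact type in $N$ carries a periodic solution. Thus the Weinstein conjecture~\cite{WeinsteinConj} holds for these systems on every Lie algebroid.
\item Almost every energy level carries a periodic solution if the core is a point or is not compact. This includes all closed leaves when the isotropy algebra is solvable, or reductive and quasi-split.
\item Bounded subsets of any closed coadjoint orbit of any real reductive Lie algebra have finite Hofer--Zehnder capacity. Hence every Hamiltonian which is proper on such an orbit has periodic orbits on almost all of its levels.
\end{itemize}
When the core is compact and of positive dimension, the almost everywhere statement is obtained only in part; see theorem~\ref{main} and section~\ref{conclusions}.

The tools have known sources. The normal form adapts to Lie algebroids the inductive step of the orbit method~\cite{Dixmier,Duflo,IZ}. The K\"ahler structure of the core comes from Nahm's equations, as in~\cite{Bielawski}. The use of projective bundles to bound capacities, and of the exactness of the symplectic form on a hypersurface, is due to Lu~\cite{LuBundles,LuUniruled}. What is added here is the convexity-preserving reduction of a general leaf to a situation where these tools apply, and the existence theorems which follow.

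\medskip
\paragraph*{\textit{Notation}}
All objects are smooth and periodic solutions are nonconstant. The canonical form of $T^*B$ is $\omega_B=dx^i\wedge dp_i$. Pull-backs by bundle projections are not written. A semisimple Lie algebra is identified with its dual by the Killing form. Its elliptic elements are those $x$ for which $\ad x$ is semisimple with imaginary eigenvalues. We regard $0$ as a semisimple algebra and $\R$ as a Heisenberg algebra.

\section{Preliminaries}

\subsubsection*{Lagrangian systems}
Let $E\to M$ be a Lie algebroid with anchor $\rho$. A function on a vector bundle is \emph{Tonelli} if on each fibre it is superlinear and has positive definite Hessian. For a Tonelli Lagrangian $L$ the Legendre map is a diffeomorphism $E\to E^*$. It takes the energy to a Tonelli function $H$, and Lagrange's equations
\[
\frac{d}{dt}\frac{\partial L}{\partial y^\alpha}
+C^\gamma_{\alpha\beta}y^\beta\frac{\partial L}{\partial y^\gamma}
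=\rho^i_\alpha\frac{\partial L}{\partial x^i},
\qquad \dot x^i=\rho^i_\alpha y^\alpha
\]
to Hamilton's equations for $H$ and the linear Poisson structure of $E^*$~\cite{Weinstein}. We work on $E^*$ from now on.

\subsubsection*{Symplectic leaves}
A leaf $(N,\omega)$ of $E^*$ lies over an orbit of $E$, so it is a leaf of the dual of a transitive Lie algebroid $A\to B$. Let $\g_b=\ker\rho_b$ be the isotropy algebras. Restriction of covectors is a Poisson map $\varrho\colon A^*\to(\ker\rho)^*$ to the bundle of Lie--Poisson spaces $\g_b^*$.

The Hamiltonian flow of $f\in C^\infty(B)$ is the translation by $-t\rho^*df$. The Hamiltonian flow of a section of $A$ covers a flow on $(\ker\rho)^*$, which is dual to a flow by Lie algebra isomorphisms. Therefore $N=\varrho^{-1}(\calo)$, where $\calo$ is an orbit of the latter flows. We call $\calo\to B$ the \emph{charge bundle}. The same flows trivialize it locally, and the components of its fibres are mutually isomorphic coadjoint orbits.

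\begin{definition}
The leaf $N$ has \emph{closed charge} if these coadjoint orbits are closed in $\g_b^*$.
\end{definition}

A leaf which is closed in $E^*$ is embedded, and hence has closed charge. If moreover $M$ is compact, a Tonelli Hamiltonian has compact sublevel sets on it.

\subsubsection*{Coupling}
Let $\calo\to B$ be a fibre bundle and $\kappa$ a closed $2$-form on $\calo$ which is symplectic on the fibres. Following Sternberg (see~\cite{GLS}) we consider the symplectic manifold
\[
S(\calo,\kappa)=(T^*B\times_B\calo,\ \omega_B+\kappa).
\]
Suppose that $\calo=P\times_KF$, with $P$ a principal $K$-bundle and $F$ a Hamiltonian $K$-manifold. Then each connection on $P$ defines such a form $\kappa$, its \emph{coupling form}. The coupling forms of two connections differ by $d\beta$, where $\beta$ is a $1$-form vanishing on vertical vectors.

\begin{proposition}\label{coupling}
\begin{enumerate}
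\item A section $s$ of the affine bundle $N\to\calo$ identifies $N$ with $S(\calo,s^*\omega)$, by the map $(p,y)\mapsto s(y)+\rho^*p$.
\item If $\beta$ vanishes on vertical vectors, then $(p,y)\mapsto(p-\beta_y,y)$ is a symplectomorphism from $S(\calo,\kappa+d\beta)$ to $S(\calo,\kappa)$.
\item Assume that the fibres of $\calo$ are connected and simply connected. If two closed forms $\kappa,\kappa'$ agree on the fibres, then $\kappa'=\kappa+\sigma+d\beta$, with $\beta$ as in (2) and $\sigma$ a closed $2$-form on $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Hamiltonian vector fields of functions on $B$ span the tangent spaces to the fibres of $N\to\calo$, and they have the same contraction with $\omega$ and with $\omega_B$. So the closed form $\omega-\omega_B$ descends to $\calo$, which gives (1). Since $\varrho$ is Poisson, $s^*\omega$ restricts on each fibre to the Kirillov--Kostant--Souriau form. Item (2) is immediate.

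For (3) put $\delta=\kappa'-\kappa$. Given $v\in T_bB$ and a lift $\tilde v$ along the fibre over $b$, the restriction of $i_{\tilde v}\delta$ to that fibre is closed and independent of the lift. Write it as $-d(\beta(v))$. Fixing the constants by means of local sections and a partition of unity, we make $\beta$ smooth and linear in $v$. Then $\delta-d\beta$ is closed and vanishes when one argument is vertical, so it comes from $B$.
\end{proof}

\subsubsection*{Capacities}
We denote by $c(U)$ the Hofer--Zehnder capacity of a symplectic manifold $U$~\cite{HZ}. It is finite for closed surfaces. If $\tilde U\to U$ is a finite covering then $c(U)\le c(\tilde U)$, because admissible Hamiltonians lift to admissible Hamiltonians. We use three known results.
\begin{itemize}
\item[(C1)] If a compact regular level $H^{-1}(k_0)$ has a neighbourhood of finite capacity, then $H^{-1}(k)$ carries a periodic orbit for almost every $k$ near $k_0$~\cite{HZ,MS}. In particular, a compact hypersurface of contact type with such a neighbourhood has a closed characteristic.
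\item[(C2)] An open subset of a closed symplectic manifold which is displaced by a Hamiltonian diffeomorphism has finite capacity~\cite{Usher}.
\item[(C3)] Let $(Z,\Omega)$ be closed, connected and of dimension at least four. Let $W\subset Z$ be a compact domain with connected boundary, and $\alpha$ a rational homology class represented in $Z\setminus W$. If a genus zero Gromov--Witten invariant $\Psi_\ell(pt,\alpha,\alpha')$ in a class $\ell\in H_2(Z)$ is nonzero, then $c(W)\le\Omega(\ell)$~\cite[Proposition~1.7 and Theorem~1.10]{Lu}.
\end{itemize}

\subsubsection*{Twisted cotangent bundles}
The variational input is the following theorem.
\begin{itemize}
\item[(T)] Let $B$ be a closed connected manifold of positive dimension, $\sigma$ a closed $2$-form on $B$, and $H$ a Tonelli Hamiltonian on $(T^*B,\omega_B+\sigma)$. Then $H^{-1}(k)$ carries a periodic orbit for almost every $k>\max_x\min_pH(x,p)$.
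\end{itemize}
If $B$ is not aspherical this is~\cite[Theorem~1.1]{AB}. If $B$ is aspherical it is~\cite[Theorem~1.3]{AB} below the Ma\~n\'e critical value. Above that value each nontrivial free homotopy class contains a periodic orbit~\cite{Benedetti,Merry}.

\section{Normal form of a leaf}\label{normal}

Throughout this section $N$ is a leaf of $E^*$ with closed charge. We move variables from the coadjoint orbit to the base for as long as this is possible, and then identify what is left.

\subsection{Enlarging the base}

\begin{definition}
A \emph{presentation} of $N$ consists of a transitive Lie algebroid $A\to B$ with connected base, a leaf of $A^*$ whose charge bundle has connected closed fibres, and a fibrewise bijective vector bundle map $A^*\to E^*$ which takes that leaf symplectomorphically onto $N$.
\end{definition}

Presentations exist. Indeed, the components of the fibres of the charge bundle of $N$ form a covering of the orbit of $E$ below $N$, and we may take for $A$ the pull-back of $E$ to this covering. In any presentation, a Tonelli function on $E^*$ pulls back to a Tonelli function on $A^*$.

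Fix a presentation, with typical isotropy algebra $\g$ and typical fibre $O\subset\g^*$. The structure group of $\calo$ is the closed subgroup $\Gamma\subset\Aut(\g)$ which preserves $O$. It contains the inner automorphisms.

\begin{proposition}\label{enlarge}
Let $\varphi$ be a nonconstant equivariant map from $O$ to a $\Gamma$-manifold, such that the functions pulled back by $\varphi$ Poisson commute. Then $N$ has a presentation with a coadjoint orbit of smaller dimension. Its isotropy algebra is the stabilizer in $\g$ of a point of $\varphi(O)$.
\end{proposition}

\begin{proof}
Let $G$ be the simply connected group of $\g$ and let $\mu\in O$. The subgroup $G'=G_\mu(G_{\varphi(\mu)})^0$ is closed, and $Q=G/G'$ is the space of connected components of the fibres of $\varphi$. It has positive dimension and $\Gamma$ acts on it. We get a bundle $B'\to B$ with fibre $Q$ and a submersion $q\colon\calo\to B'$. In local trivializations the flows of sections of $A$ act on the fibres of $\calo$ by elements of $\Gamma$, so they descend to $B'$. Thus $A$ acts transitively on $B'$. Let $A'=B'\times_BA$ be the action algebroid. Its isotropy algebra is the Lie algebra $\g'$ of $G'$.

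Consider the injective immersion
\[
\iota\colon N\to A'^*=B'\times_BA^*,\qquad \iota(\nu)=(q(\varrho(\nu)),\nu).
\]
It preserves the bracket of two sections of $A$. It preserves the bracket of a section with a function on $B'$, by the definition of the action. Two functions on $B'$ pull back to commuting functions, because $\varrho$ is Poisson and by the hypothesis on $\varphi$. Hence $\iota$ is Poisson, and it is a symplectomorphism onto an open subset of a leaf $N'$. By equivariance, the charge bundle of $N'$ is the image of $\calo$. Its typical fibre is the image of $Y=G'\mu$ in $\g'^*$.

Let $\g'^\perp\subset\g^*$ be the annihilator of $\g'$. The symplectic orthogonal of $T_yY$ in $T_yO$ is $T_yO\cap\g'^\perp$. Its dimension is $\dim Q=\dim\g'^\perp$, so it equals $\g'^\perp$. The hypothesis says that $Y$ is coisotropic, so that $\g'^\perp\subset T_yY$ for all $y\in Y$. Since $Y$ is a closed submanifold of $\g^*$, it follows that $Y+\g'^\perp=Y$. This shows that $\iota(N)=N'$. It also shows that the new fibre $Y/\g'^\perp$ is closed, connected and of dimension $\dim O-2\dim Q$.
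\end{proof}

\subsection{Reduced presentations}
Let $\h\subset C^\infty(O)$ be the Lie algebra of restrictions of affine functions on $\g^*$. The group $\Gamma$ acts on it by automorphisms. If a characteristic abelian ideal $\fk a$ of $\h$ contains a nonconstant function, then proposition~\ref{enlarge} applies to the evaluation map $O\to\fk a^*$. Otherwise $O$ has a simple structure.

\begin{proposition}\label{splitting}
Assume that every characteristic abelian ideal of $\h$ consists of constants. Then $O=\R^{2r}\times O_\s$ as a symplectic manifold, where $\s$ is a semisimple quotient of $\g$ and $O_\s$ is a closed orbit in $\s$. The group $\Gamma$ acts by affine symplectic maps on the first factor and by automorphisms of $\s$ on the second.
\end{proposition}

\begin{proof}
We first show that the nilradical $\n$ of $\h$ is a Heisenberg algebra (compare~\cite[4.6.2]{Dixmier}). Its centre is $\R$. The ideal $\fk c=\{u\in\n:\{u,\n\}\subset\R\}$ is characteristic, so its centre is also $\R$, and $\fk c$ is Heisenberg. Hence $\n=\fk c+\fk d$, where $\fk d$ is the centralizer of $\fk c$ in $\n$. The ideal $\fk d/\R$ of the nilpotent algebra $\n/\R$ meets the centre $\fk c/\R$ trivially. So it vanishes, and $\n=\fk c$.

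The Hamiltonian vector fields of $\n$ are complete and commute. They cover the translations of the affine symplectic space $\mathcal A=\{\nu\in\n^*:\nu(1)=1\}$. Therefore $O=\mathcal A\times O_1$ as a symplectic manifold, where $O_1$ is the space of their orbits. For $u\in\h$ we have $\{u,\n\}\subset\n$, so the vector field of $u$ projects to an affine symplectic field on $\mathcal A$. This field is generated by a polynomial $w$ of degree at most two, unique up to a constant. The difference $u-w$ commutes with $\n$, so it is a function on $O_1$. These differences form a Lie algebra $\h_1\supset\R$ whose vector fields are complete and act transitively on $O_1$.

The algebra $\h_1/\R$ is a quotient of $\h/\n$. The latter is reductive, since $\n$ contains the bracket of $\h$ with its radical. By Levi's theorem $\h_1=\s\oplus\n_1$, with $\s$ semisimple and $\n_1$ the preimage of the centre of $\h_1/\R$. As $\s$ is perfect and $\{\s,\n_1\}\subset\R$, the two summands commute. Both are characteristic. The centre of $\n_1$ is central in $\h_1$, so by transitivity it is $\R$. Thus $\n_1$ is Heisenberg, and the previous argument gives $O_1=\mathcal A_1\times O_2$. The elements of $\s$ are functions on $O_2$ and act transitively. They define a symplectic covering of $O_2$ onto an orbit $O_\s$.

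Every element of $\h$ is a polynomial in the components of the map $O\to\mathcal A\times\mathcal A_1\times\s$. The inclusion $O\to\g^*$, which is injective and proper, thus factors through this map. So this map is injective and proper as well. Hence $O_2=O_\s$ and $O_\s$ is closed. All the steps are canonical, which gives the assertion about $\Gamma$.
\end{proof}

The elements of a closed orbit in $\s$ are semisimple. Write $x\in O_\s$ as $x=x_e+x_h$, with $x_e$ elliptic, $\ad x_h$ diagonalizable over $\R$, and $[x_e,x_h]=0$. Let $\fk l$ be the kernel of $\ad x_h$, let $\fk v$ be the sum of its positive eigenspaces, and put $\fk q=\fk l\oplus\fk v$. The map $\varphi\colon x\mapsto\fk q$ to a Grassmannian of $\s$ is equivariant under automorphisms. The tangent space to its fibre at $x$ is $[\fk q,x]$, whose symplectic orthogonal lies in $\fk q^\perp=\fk v$. Since $\ad x$ is invertible on $\fk v$, we have $\fk v\subset[\fk q,x]$. So the fibres are coisotropic. If $x_h\ne0$, then proposition~\ref{enlarge} applies to the composition of $\varphi$ with the projection $O\to O_\s$.

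\begin{definition}
A presentation is \emph{reduced} if it satisfies the hypothesis of proposition~\ref{splitting} and $O_\s$ is elliptic. Its fibre $F=\C^r\times O_\s$ is then called a \emph{core} of $N$.
\end{definition}

\begin{theorem}\label{normalform}
Every leaf $N$ with closed charge has a reduced presentation. For any such presentation the charge bundle has the form $\calo=P\times_KF$ with $K$ compact, and
\[
N\cong S(\calo,\kappa+\sigma),
\]
where $\kappa$ is a coupling form and $\sigma$ is a closed $2$-form on $B$. A Tonelli Hamiltonian on $E^*$ becomes a function which is Tonelli on the vector bundle $T^*B\times_B\calo\to\calo$. The identity component of $K$ is $U(r)\times K_\s$, with $K_\s$ maximal compact in $\Int(\s)$. The algebra $\s$ is a subquotient of the isotropy algebra of $E$ along $N$.
\end{theorem}

\begin{proof}
If a presentation is not reduced, we have seen how to lower $\dim O$. So a reduced one is reached in finitely many steps, and each step replaces $\g$ by a subalgebra. Its structure group acts through the product of the affine symplectic group and the stabilizer of $O_\s$ in $\Aut(\s)$. This product has finitely many components, so the structure group reduces to a maximal compact subgroup $K$. The core is simply connected, by proposition~\ref{kahler} below. Now apply proposition~\ref{coupling}. The fibres of $T^*B\times_B\calo\to\calo$ are mapped affinely and injectively into fibres of $E^*$, so the Tonelli property is kept.
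\end{proof}

We do not need uniqueness of the core. In what follows, $B$ and $F$ belong to any fixed reduced presentation.

\subsubsection*{Reductive isotropy}
If $\g$ is reductive, one step with $\varphi(x)=\fk q$ is enough. The restriction of $x$ to $\fk q$ vanishes on $\fk v$, and $x_h$ is central in $\fk l$. So the new fibre is the adjoint orbit of $x_e$ in the Levi subalgebra $\fk l$. The new algebra $\h$ is the sum of $\R$ and some simple factors of $\fk l$. Hence the new presentation is reduced.

\subsection{The core as a K\"ahler manifold}

\begin{proposition}\label{kahler}
The core $F$ has a complex structure, invariant under $U(r)\times K_\s$, for which its symplectic form is K\"ahler and $F$ is the total space of an equivariant holomorphic vector bundle $V$ over a flag manifold. Multiplication by unit scalars in $V$ is Hamiltonian, with a proper moment map $m\ge0$ which vanishes on the zero section.
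\end{proposition}

The flag manifold may be a point, and $V$ has rank zero exactly when $F$ is compact.

\begin{proof}
It is enough to treat $O_\s$. Let $\s=\fk k\oplus\fk p$ be the Cartan decomposition given by $K_\s$, with involution $\theta$, and choose $\mu\in O_\s\cap\fk k$. Let $U$ be the adjoint group of the compact form $\fk u=\fk k\oplus i\fk p$. Consider the moduli space $\mathcal M$ of $\fk u$-valued solutions $(T_0,\dots,T_3)$ of Nahm's equations on $[0,\infty)$ with $(T_1,T_2,T_3)$ asymptotic to $(\mu,0,0)$. We use the following results of Kronheimer, Biquard and Kovalev~\cite{Kronheimer,Biquard,Kovalev}; see also~\cite[\S\S2--3]{Bielawski}.
\begin{itemize}
\item $\mathcal M$ is a hyperk\"ahler manifold, with complex structures $I_j$ and K\"ahler forms $\omega_j$. This structure is preserved by $U$ and by the automorphisms of $\fk u$ which fix $\mu$. Rotation of $(T_2,T_3)$ is an isometric circle action which commutes with them, fixes $I_1$, and rotates $I_2$ and $I_3$.
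\item The map $T_1(0)+iT_2(0)$ identifies $(\mathcal M,I_3)$ equivariantly with the complex orbit $O_\C$ of $\mu$. It takes a nonzero real multiple of $\omega_1+i\omega_2$ to the Kirillov--Kostant--Souriau form.
\item $(\mathcal M,I_1)$ is equivariantly biholomorphic to $T^*(U/U_\mu)$, and the circle acts by scalar multiplication.
\end{itemize}

Let $\epsilon$ be the composition of $\theta$ with the rotation by $\pi$. On $O_\C$ it is the map $a+ib\mapsto\theta a-i\theta b$, that is, conjugation with respect to $\s$. Thus $O_\s$ is a component of the fixed set of $\epsilon$, and its symplectic form is a nonzero multiple of $\omega_1$. On the other hand $\epsilon$ is $I_1$-holomorphic and commutes with the circle, so it is a vector bundle automorphism of $T^*(U/U_\mu)$. The zero section is $U\mu$. Hence $O_\s$ is a holomorphic vector bundle over the component $K_\s\mu$ of $U\mu\cap\fk k$, which is a flag manifold. We use the complex structure $\pm I_1$, according to the sign of the multiple.

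Let $m$ be the moment map of the circle for $\omega_1$ which vanishes on the zero section. It is $U$-invariant. Up to a constant factor it is a K\"ahler potential for $I_3$~\cite{HKLR}, and we choose its sign so that it is strictly plurisubharmonic. For a unit vector $\xi\in\fk u$ orthogonal to $\fk u_\mu$, the function $z\mapsto m(\exp(z\xi)\mu)$ is strictly subharmonic and independent of $\operatorname{Re}z$. So $t\mapsto m(\exp(it\xi)\mu)$ is strictly convex, with a critical point at $0$. It therefore grows at least linearly, uniformly in $\xi$. By Mostow's decomposition every point of $O_\C$ is of the form $u\exp(it\xi)\mu$ with $u\in U$. Hence $m$ is nonnegative and proper.
\end{proof}

\section{Compactification}\label{compactification}

\subsection{The base}
We need a closed symplectic manifold which contains a neighbourhood of the zero section of $T^*B$, and over which the bundle and the twisting extend.

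\begin{proposition}\label{base}
Let $B$ be a closed connected manifold, $P\to B$ a principal bundle with compact connected group $K$, and $\sigma$ a closed $2$-form on $B$. Then $B$ is a Lagrangian submanifold of a closed connected symplectic manifold $X$ to which $P$ and the class $[\sigma]$ extend.
\end{proposition}

\begin{proof}
The class $[\sigma]$ is a real linear combination of Chern classes of line bundles. Multiplying $K$ by a torus, we are reduced to extending $P$.

We first find a projective manifold from which $P$ is induced. This is the Godeaux--Serre construction, in the form used in~\cite{Ekedahl}. Embed $K$ in $SU(n)$ so that it fixes a nonzero vector. Let $K_\C$ act on the left on the space $W$ of complex $n\times l$ matrices, and let $W^\circ$ be the set of matrices of rank $n$. The space $W^\circ$ is $2(l-n)$-connected, and $K_\C\times\C^*$ acts freely and properly on it. So for large $l$ the bundle $P$ is induced from a $K$-bundle on
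\[
Y^\circ=W^\circ/(K_\C\times\C^*).
\]
The maximal minors are $K_\C$-invariant. Hence $Y^\circ$ is a smooth open subset of the projective variety $\PP(W)/\!/K_\C$. Its complement has codimension at least $l-n+1-\dim K$. For large $l$, a general linear section $Y$ of complex dimension $\dim B+1$ is therefore a smooth projective variety contained in $Y^\circ$. By the Lefschetz theorem for quasi-projective manifolds~\cite[Part~II, \S\S1.2 and 5.1]{GM}, the pair $(Y^\circ,Y)$ is $(\dim B+1)$-connected. So $P$ is induced by a map $f\colon B\to Y$.

Regard $Y$ as a real algebraic manifold, with complexification $Y\times\overline Y$. By Nash's theorem $B$ is a Nash manifold. Polynomial approximation followed by a Nash tubular retraction makes $f$ a Nash map, without changing its homotopy class. By the Artin--Mazur theorem we may then take $B$ to be a connected component of a nonsingular irreducible real algebraic set, and $f$ the restriction of a regular map to $Y$ (see~\cite[Chapters~8 and~14]{BCR}). Resolution of singularities and of indeterminacies gives a smooth real projective model $X$, unchanged near $B$, with a morphism $X(\C)\to Y\times\overline Y$. Its first component extends $f$, so $P$ extends. Complex conjugation reverses the Fubini--Study form, so $B$ is Lagrangian in $X(\C)$.
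\end{proof}

Suppose now that $B$ is a closed Lagrangian submanifold of any closed $(X,\omega_X)$, that $P$ extends to $P_X$, and that $[\sigma]$ extends. Identify a neighbourhood of $B$ with $\{|p|<\varepsilon\}\subset T^*B$. After decreasing $\varepsilon$, choose on $X$ a connection on $P_X$ and a closed form $\sigma_X$ which on this neighbourhood are pulled back from the given ones on $B$. For a compact Hamiltonian $K$-manifold $\bar F$ put
\begin{equation}\label{Z}
Z=P_X\times_K\bar F,\qquad \Omega_R=R\,\omega_X+\sigma_X+\kappa_X,
\end{equation}
where $\kappa_X$ is the coupling form. For large $R$ the form $\Omega_R$ is symplectic. The map $p\mapsto Rp$ identifies the part of $(Z,\Omega_R)$ over $\{|p|<\varepsilon\}$ with the part $\{|p|<R\varepsilon\}$ of $S(P\times_K\bar F,\kappa+\sigma)$. So any compact subset of the latter has a neighbourhood which embeds in $(Z,\Omega_R)$ for large $R$.

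\subsection{The leaf}

\begin{proposition}\label{lines}
Assume that the group $K$ of theorem~\ref{normalform} is connected, and let $C\subset N$ be compact. Then a neighbourhood of $C$ is an open subset of a closed connected symplectic manifold $(Z,\Omega)$ with the following properties.
\begin{enumerate}
\item If $\dim F>0$, there is $\ell\in H_2(Z)$ with $\Omega(\ell)>0$ such that $c(Z\setminus D)$ is finite for every closed connected oriented submanifold $D$ of codimension two with $D\cdot\ell\ne0$.
\item If $F$ is not compact, some such $D$ is disjoint from $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $B$ is not compact, choose a compact connected domain whose interior contains the projection of $C$. Replace $B$ by the double of this domain, and pull back $P$ and $\sigma$ by a smooth folding map which is the identity near that projection. So we may assume that $B$ is closed.

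If $F$ is compact put $\bar F=F$. Otherwise choose $m_0>0$ larger than the values on $C$ of the $K$-invariant function $m$. Let $\bar F$ be the symplectic cut~\cite{Lerman}, that is, the K\"ahler quotient of $F\times\C$ by the diagonal circle at the level $m+\frac12|z|^2=m_0$. Every ray in the bundle $V\oplus\C$ meets this level exactly once, so $\bar F=\PP(V\oplus\C)$ as a complex manifold. The action of $K$ on $\bar F$ is holomorphic and Hamiltonian. The set $\{m<m_0\}$ is equivariantly symplectomorphic to the complement of $\PP(V)$. Take $X$ from proposition~\ref{base}, and $Z$ and $\Omega=\Omega_R$ from~\eqref{Z}, with $R$ large.

Assume $\dim F>0$. If $F$ is not compact, let $\ell$ be the class of a line in a fibre of $\PP(V\oplus\C)$. If $F$ is compact, it is a flag manifold, and we let $\ell$ be the class of a Schubert curve. This curve is a line in the minimal projective embedding. In both cases every stable curve of class $\ell$ in $\bar F$ is an embedded line on which $T\bar F$ is generated by global sections. Some such line passes through each point, and at most one passes through two distinct points.

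The map $H_2(\bar F)\to H_2(Z)$ is injective. Indeed, $\bar F$ is simply connected and its homology has no torsion. Every class in $H^2(\bar F;\R)$ has an invariant representative, which admits an equivariant moment map, and therefore extends to $Z$ by coupling.

Let $J$ be the complex structure of $\bar F$ on vertical vectors, and the lift of an $\omega_X$-compatible almost complex structure on horizontal vectors. For large $R$ it is tamed by $\Omega$. The projection to $X$ is $J$-holomorphic, so a stable $J$-curve of class $\ell$ lies in a fibre and is one of the lines above. The normal bundle of a fibre is trivial. Hence these lines are regular, and evaluation at a marked point is a submersion.

Fix $z\in Z$. The lines through $z$, with one further marked point, form a nonempty compact complex manifold $\mathcal C$ of some dimension $d$. Evaluation at the second point is a holomorphic and generically injective map $e$ to the fibre through $z$, where $\Omega$ is K\"ahler. If $\alpha'$ is Poincar\'e dual to $[\Omega]^d$, the divisor axiom gives
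\[
\Psi_\ell(pt,[D],\alpha')=(D\cdot\ell)\int_{\mathcal C}e^*\Omega^d\ne0 .
\]
By linearity the same holds for some rational class $\alpha'$. The complement of an open tubular neighbourhood of $D$ has connected boundary. So (C3) gives $c(Z\setminus D)\le\Omega(\ell)$ when $\dim Z\ge4$. If $Z$ is a surface there is nothing to prove. This proves (1).

For (2) take $D=P_X\times_K\PP(V)$, for which $D\cdot\ell=1$.
\end{proof}

\section{Periodic solutions}\label{periodic}

\subsection{The general case}
The first result concerns the leaf alone, and so applies to all Hamiltonians.

\begin{theorem}\label{capacity}
Let $N$ be a leaf with closed charge of the dual of a Lie algebroid. A compact set $C\subset N$ has a neighbourhood of finite Hofer--Zehnder capacity in each of the following cases:
\begin{itemize}
\item[(a)] the core $F$ is not compact;
\item[(b)] $C$ does not project onto $B$;
\item[(c)] $\dim F>0$, and $C$ is a closed hypersurface on which $\omega$ is exact.
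\end{itemize}
In particular, if $\dim F>0$ then every closed hypersurface of contact type in $N$ has a closed characteristic.
\end{theorem}

\begin{proof}
Passing to a finite covering of $B$, we may assume that $K$ is connected. Case (a) is then contained in proposition~\ref{lines}.

In case (b) there is a function $f$ on $B$ without critical points on the projection of $C$. Its Hamiltonian flow is $(p,y)\mapsto(p-t\,df,y)$, which for large $t$ displaces a compact neighbourhood of $C$. Apply proposition~\ref{lines} to the compact set swept out by this neighbourhood, cut off $f$ near that set, and use (C2).

In case (c) let $Z$ and $\ell$ be as in proposition~\ref{lines}. The class $[\Omega]$ vanishes on $C$, so it is a real linear combination of classes coming from $H^2(Z,C;\mathbb Z)$. Since $\Omega(\ell)>0$, one of them does not vanish on $\ell$. It is the Chern class of a line bundle which is trivial near $C$. Choose a section transverse to zero and without zeros on $C$. Some component $D$ of its zero set has $D\cdot\ell\ne0$, and $Z\setminus D$ is a neighbourhood of $C$ of finite capacity.

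The last statement follows from (c) and (C1).
\end{proof}

\begin{theorem}\label{main}
Let $L$ be a Tonelli Lagrangian on a Lie algebroid $E$, with Hamiltonian $H$. Let $N$ be a leaf of $E^*$ of positive dimension and closed charge, on which $H$ has compact sublevel sets. Put $\Sigma_k=N\cap H^{-1}(k)$.
\begin{enumerate}
\item If the core is a point or is not compact, then $\Sigma_k$ carries a periodic solution of Lagrange's equations for almost every $k\in H(N)$.
\item For an arbitrary core, the same holds for almost every $k\in H(N)$ such that $\Sigma_k$ does not project onto $B$, or such that $\omega$ is exact on $\Sigma_k$.
\item For an arbitrary core, every nonempty regular level $\Sigma_k$ of contact type carries a periodic solution.
\end{enumerate}
\end{theorem}

\begin{proof}
By Sard's theorem we need only consider regular values. If $\dim F>0$, all three statements follow from theorem~\ref{capacity} and (C1).

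Let $F$ be a point. By theorem~\ref{normalform}, $N=(T^*B,\omega_B+\sigma)$ and $H$ is Tonelli on $T^*B$. The levels which do not project onto $B$ are covered by theorem~\ref{capacity}(b) and (C1). If some level projects onto $B$, then $B$ is closed and (T) applies. This proves (1) and (2), in fact for any Tonelli function on $T^*B$ with compact sublevel sets.

Item (3) follows by a known convexification (compare~\cite{Abbondandolo}), which we include. Put $h=H-k$. Near each component of $\Sigma_k$, let $t$ be plus or minus the time of a transverse Liouville flow, so that $t/h$ is smooth and positive. The levels of $t$ have the same characteristic foliation as $\Sigma_k$, up to diffeomorphism. Along $\Sigma_k$ the fibre Hessian of $t$ is positive definite on the kernel of the fibre derivative of $t$. So for large $\lambda$ the function $f=t+\lambda t^2$ has positive definite fibre Hessian on a collar $|h|\le\eta$. We may assume that $0<a\le f/h\le b$ there.

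Choose $0<a'<a$, $b'>b$ and a small $\delta>0$. Let $H'$ be a regularized maximum of $f$, $a'h-\delta$ and $b'h-\delta$ on the collar. The first function dominates near $h=0$, the second near $h=-\eta$, and the third near $h=\eta$. So $H'$ extends, by the second and the third, to a Tonelli function on $T^*B$ with compact sublevel sets. Its levels near $0$ are levels of $t$. By (1) one of them has a closed characteristic, and hence so does $\Sigma_k$.
\end{proof}

\begin{corollary}\label{solvable}
Let $E$ be a Lie algebroid with compact base, $L$ a Tonelli Lagrangian, and $N$ a closed leaf of $E^*$ of positive dimension. Assume that the isotropy algebra along $N$ is solvable, or reductive and quasi-split. Then almost every energy level in $N$ carries a periodic solution.
\end{corollary}

\begin{proof}
In the solvable case $\s=0$, so $F=\C^r$. In the quasi-split case $F$ is an orbit of a Levi subalgebra $\fk l$. This subalgebra is again quasi-split, so it has no compact simple factor. Hence $F$ is a point or is not compact.
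\end{proof}

\subsection{The case of reductive Lie algebras}
When the base is a point, Lagrange's equations are the Euler--Poincar\'e equations. For a reductive algebra we can remove both the restriction on the core and the convexity.

\begin{theorem}\label{reductive}
Every bounded open subset of a closed coadjoint orbit $O$ of a real reductive Lie algebra has finite Hofer--Zehnder capacity. Consequently, every proper Hamiltonian on $O$ has periodic orbits on almost all of its nonempty levels, and every closed hypersurface of contact type in $O$ has a closed characteristic.
\end{theorem}

\begin{proof}
We may assume that the algebra is semisimple. Take $x=x_e+x_h\in O$ and a Cartan decomposition $\fk k\oplus\fk p$, with involution $\theta$, such that $x_e\in\fk k$ and $x_h\in\fk p$. Let $K\subset U$ be the connected groups of inner automorphisms with Lie algebras $\fk k$ and $\fk k\oplus i\fk p$. Denote by $K_h$ and $U_h$ their centralizers of $x_h$. We use the reduced presentation described after theorem~\ref{normalform}, whose core $F$ is the orbit of $x_e$ in the centralizer $\fk l$ of $x_h$. By theorem~\ref{capacity}(a) we may assume that $F$ is compact.

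For $\xi\in\fk l\cap\fk p$ the curve $\exp(t\ad\xi)x_e$ is bounded, and $\ad\xi$ is diagonalizable over $\R$. Hence $[\xi,x_e]=0$. Since $U_h$ is connected, it follows that $F=K_hx_e=U_hx_e$.

The group $K$ acts transitively on the conjugates of $\fk q$, with stabilizer $K_h$. The fibre of $\varphi$ through $x$ is $K_hx+\fk v$, which is connected. Thus $B=K/K_h$, and the orbit $Kx$ is a section of $O\to\calo$. By proposition~\ref{coupling}(1), $O=S(Kx,\kappa)$, where $\kappa$ is the restriction of $\omega$ to $Kx$. As $x_h$ is orthogonal to $\fk k$, this is the invariant form given at $x$ by $\langle x_e,[\xi,\xi']\rangle$ for $\xi,\xi'\in\fk k$.

Let $X=U\cdot ix_h=U/U_h$. Then $B=K\cdot ix_h$ is a component of the fixed set of the antisymplectic involution $-\theta$, so it is Lagrangian in $X$. Put $Z=U\times_{U_h}F$. This is a homogeneous space of $U$. The coupling form $\kappa_0$ of the standard invariant connection on $U\to X$ is the invariant form $\langle x_e,[\xi,\xi']\rangle$. The part of $(Z,\kappa_0)$ over $B$ is therefore $(Kx,\kappa)$.

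Apply~\eqref{Z} to the bundle $U\to X$, with $\sigma_X=0$. Any given bounded subset of $O$ embeds in $(Z,R\omega_X+\kappa_X)$ for large $R$. The forms $\kappa_X$ and $\kappa_0$ are cohomologous and agree on the fibres. So for large $R$ the segment from $R\omega_X+\kappa_X$ to $R\omega_X+\kappa_0$ consists of symplectic forms, and by Moser's theorem its ends are symplectomorphic. The second form is $U$-invariant, so it makes $Z$ a coadjoint orbit of the compact semisimple group $U$. Such an orbit has finite capacity~\cite{Caviedes}. The consequences follow from (C1).
\end{proof}

\subsection{Examples}

\subsubsection*{The heavy top}
Consider a coadjoint orbit of $\fk{so}(3)\ltimes\R^3$ on which the $\R^3$-component does not vanish. One application of proposition~\ref{enlarge}, with the ideal $\R^3$, gives the action algebroid $S^2\times\fk{so}(3)$ used in~\cite{Martinez}. The core is a point, and we recover the twisted cotangent bundle of~\cite{Novikov,AB}.

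\subsubsection*{Left-invariant metrics}
By theorem~\ref{reductive}, the Euler equations of any left-invariant Riemannian metric on a real reductive group have periodic solutions on almost every energy level of every closed coadjoint orbit of positive dimension. This includes the orbits of $SL(n,\R)$ and $SO(p,q)$ which are neither hyperbolic nor holomorphic. For instance, a regular elliptic orbit of $\fk{so}(4,1)$ is its own core, a vector bundle of complex rank two over $S^2\times S^2$.

\subsubsection*{Group actions}
Let a connected Lie group $G$ act freely and properly on $Q$ with compact quotient, and take $E=TQ/G$. Periodic solutions on $E$ are relative periodic orbits on $Q$, and a leaf prescribes the coadjoint orbit of the momentum. If that orbit is closed and $G$ is solvable, split semisimple or complex semisimple, then corollary~\ref{solvable} gives relative periodic orbits at almost every energy. For an arbitrary $G$, theorem~\ref{main} gives them on all levels of contact type.

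\section{Conclusions}\label{conclusions}

We have reduced the existence of periodic solutions on a closed leaf of any Lie algebroid to three cases, distinguished by the core. If the core is a point, the system is a convex magnetic system on an enlarged configuration space. If the core is not compact, bounded sets have finite capacity and convexity plays no role. If the core is compact and of positive dimension, the leaf is the phase space of a particle in a Yang--Mills field with compact gauge group. Levels of contact type carry periodic solutions in all three cases. Integrability of the Lie algebroid was never used.

Two questions are left open. In the third case we have not proved almost everywhere existence for levels which project onto $B$ and on which the symplectic form is not exact, apart from theorem~\ref{reductive}. The holomorphic lines used here may then lie entirely on one side of the level. Also, we have assumed that the charge is closed, which excludes for instance the nonzero nilpotent orbits of a semisimple algebra.

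\end{document}
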